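\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathrm{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\cmi}{\hat\theta_{CMI}}
\newcommand{\mi}{\hat\theta_{MI,\infty}}

\title{Conditional mean imputation with a general mixed model\\ for repeated measures as the analysis model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Conditional mean imputation is a deterministic alternative to multiple imputation in longitudinal clinical trials. Wolbers et al.\ proved that it reproduces the estimate from infinitely many random imputations when the analysis is an ANCOVA. They conjectured that it remains valid for a general mixed model for repeated measures (MMRM). We determine in which sense this is true. If every visit has missing outcomes in each covariance group, the exact identity holds when the generalized least squares weights of the treatment effect are free of the covariance parameters. Otherwise it fails for almost all data and imputation means. In large samples, the two methods always target the same effect if and only if the population weights are free of these parameters. This covers randomized trials with visit-specific treatment effects and baseline covariates, even if the model is misspecified. We prove that the jackknife is consistent, and that a deterministic covariance correction reproduces multiple imputation up to $O_p(1/n)$. For a correct model with data missing at random, omitting the correction multiplies the asymptotic variance by at most $1+\gamma^2/\{4(1-\gamma)\}$, where $\gamma$ is at most the largest group-wise proportion of incomplete subjects. This bound is attained.
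\end{abstract}

\section{Introduction}

The estimand framework asks trialists to state how intercurrent events (ICEs), such as stopping the study drug, enter the treatment effect of interest \citep{ich}. In longitudinal trials, some of the outcomes needed to estimate this effect are usually unobserved. They are commonly imputed under a missing at random (MAR) assumption, or by reference-based methods such as jump to reference (J2R) which borrow from the control group \citep{carpenter}. The completed data are then passed to an analysis of covariance (ANCOVA) or to a mixed model for repeated measures (MMRM).

Wolbers et al.\ \citep{wolbers} proposed to replace every missing outcome by its conditional mean and to obtain standard errors from the jackknife, so that the analysis has no Monte Carlo error. They justified the resulting estimator $\cmi$ by comparing it with the average $\hat\theta_{MI,M}$ over $M$ random imputations from the same fitted model \citep{vonhippel}:
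\begin{equation}\label{eq:identity}
\hat\theta_{MI,M}\to\cmi\quad\text{almost surely as }M\to\infty .
\end{equation}
They proved \eqref{eq:identity} for ANCOVA, and hence for an MMRM with a common covariance matrix and visit-specific coefficients for all covariates. They conjectured that the method is also valid for a general MMRM. The difficulty is that such a model weights the visits by an estimated covariance matrix. The estimator is therefore nonlinear in the outcomes, and imputed means understate the covariance on which it depends.

The later extensions of \eqref{eq:identity} known to us concern linear analyses, for example under a causal reference-based model \citep{nansereko} or with a one-step estimator \citep{nordland}. For nonlinear analyses, there is a first-order theory of random imputation \citep{wangrobins,robinswang}, which includes distributional imputation for longitudinal trials \citep{liu}. There is also a theory of imputed conditional means for smooth functions of means \citep{schafer}. The robustness of the MMRM itself in randomized trials is studied in \citep{schuler,wangdu}. These results do not say when an MMRM fitted to imputed means agrees with multiple imputation, or how much precision it can lose.

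In this article, we answer both questions. First, we prove a converse of \eqref{eq:identity} at every admissible sample size (Theorem~\ref{th:exact}). Second, we establish jackknife inference for a general MMRM, with or without a correction that restores agreement with multiple imputation (Theorem~\ref{th:jack}). Third, we characterize the models for which the uncorrected method always has the same target as multiple imputation (Theorem~\ref{th:target}). Fourth, we find its largest possible loss of efficiency under a correct MAR model (Theorem~\ref{th:eff}).

\section{Conditional mean imputation with an MMRM analysis}

We first describe the imputation and analysis steps. We then compare the two imputation methods in a given trial, and finally in large samples. Supporting lemmas on the MMRM likelihood are proved in the Appendix.

\subsection{Imputation step}

Let $Y_i\in\R^J$ be the outcomes of subject $i=1,\dots,n$. Stack them into $y\in\R^{nJ}$ and, as in \citep{wolbers}, write $y_!$ and $y_?$ for the observed and missing parts. Given the observed data, a random imputation draws the subjects independently from $N(m_i,V_i)$. The vector $m_i$ agrees with $Y_i$ at the observed visits. The matrix $V_i$ is positive definite on the missing visits and zero elsewhere.

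For MAR and reference-based imputation, $m_i$ and $V_i$ are conditional moments evaluated at an estimate $\hat\phi$ of the imputation parameters. A $\delta$-adjustment shifts the vector $m_?$ of imputed means. For a complete-data estimator $T$, put
\[
\cmi=T(y_!,m_?),\qquad \mi=\E^*T(y_!,y_?^*),
\]
where $\E^*$ averages over the random imputation $y^*_?$. The expectation exists for our estimators by Lemma~\ref{lem:growth}. By the strong law of large numbers, \eqref{eq:identity} is therefore equivalent to $\mi=\cmi$.

\subsection{Analysis model}

The analysis model has mean $X_i\beta$, where $X_i$ is an arbitrary $J\times p$ matrix and the stacked matrix $X$ has rank $p$. The treatment effect is $c^T\beta$ for a given $c\neq0$. Subject $i$ belongs to a covariance group $g_i\in\{1,\dots,G\}$, and group $g$ has $n_g$ subjects. Typically $G=1$, or the groups are the treatment arms.

Let $\mathcal P$ be the set of tuples $\Sigma=(\Sigma_1,\dots,\Sigma_G)$ of positive definite $J\times J$ matrices. Inverses and the Loewner order $\preceq$ apply to each member of a tuple. A \emph{covariance structure} is a connected, relatively closed, analytic submanifold $\mathcal S$ of $\mathcal P$ which is invariant under positive scalar multiples and is semialgebraic, i.e.\ described by finitely many polynomial equations and inequalities. Examples are the unstructured model $\mathcal S=\mathcal P$, and the Toeplitz, first-order autoregressive and compound symmetry models, with equal or visit-specific variances.

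Write $\Omega=\Omega(\Sigma)$ for the block diagonal matrix with blocks $\Sigma_{g_i}$. The MMRM fit minimizes
\begin{equation}\label{eq:L}
L(\beta,\Sigma)=\ell(\Sigma)+\sum_g\tr\{\Sigma_g^{-1}R_g(\beta)\},\qquad
R_g(\beta)=\sum_{i:g_i=g}(Y_i-X_i\beta)(Y_i-X_i\beta)^T,
\end{equation}
over $\R^p\times\mathcal S$, where
\[
\ell(\Sigma)=\log\det\Omega+\rho\log\det(X^T\Omega^{-1}X)-\rho\log\det(X^TX).
\]
Here $\rho=0$ gives maximum likelihood (ML) and $\rho=1$ gives restricted maximum likelihood (REML). Such likelihoods can be multimodal \citep{drton}. We take the global minimizer and break ties lexicographically. The estimator is
\[
T(y)=c^T\hat\beta=a_{\hat\Sigma}^Ty,\qquad a_\Sigma=\Omega^{-1}X(X^T\Omega^{-1}X)^{-1}c .
\]
By the Gauss--Markov theorem, the \emph{weights} $a_\Sigma$ uniquely minimize $a^T\Omega a$ subject to $X^Ta=c$.

Let $\mathcal U_g\subset\R^{n_g}$ be spanned by the vectors $(X_i[j,l])_{i:g_i=g}$ for all $j$ and $l$, and let $q_g=\dim\mathcal U_g$. To ensure that the fit exists whatever values are imputed, we assume:
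\begin{itemize}
\item[(D)] Each group has at least $q_g+J$ complete cases, and restricting $\mathcal U_g$ to them does not lower its dimension.
\end{itemize}
For almost every $y_!$, the $J$ outcome columns and a basis of $\mathcal U_g$ are then linearly independent on the complete cases of each group. We only consider such $y_!$. Throughout, ``almost every'' refers to Lebesgue measure.

\subsection{Exact agreement with multiple imputation}

The proof of \eqref{eq:identity} in \citep{wolbers} works for every imputation mean $m_?$. Unless the estimator is linear, the opposite extreme occurs.

\begin{theorem}\label{th:exact}
Fix the covariates and a missingness pattern satisfying (D), and use ML or REML.
\begin{enumerate}
\item[(a)] Let $\mathcal S$ be any covariance structure, and suppose that each visit has a missing outcome in each covariance group. Then exactly one of the following holds.
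\begin{enumerate}
\item[(i)] The weights $a_\Sigma$ are the same for all $\Sigma\in\mathcal S$. Then \eqref{eq:identity} holds for all data and all imputation distributions.
\item[(ii)] For almost every $y_!$ and every choice of the $V_i$, \eqref{eq:identity} fails for almost every $m_?$. In fact, $\mi$ differs almost everywhere from every semialgebraic function of $m_?$.
\end{enumerate}
\item[(b)] Let $\mathcal S$ be unstructured and the pattern arbitrary. For given $y_!$ and $V_i$, \eqref{eq:identity} holds for almost every $m_?$ if $T(y_!,\cdot)$ equals an affine function almost everywhere, and fails for almost every $m_?$ otherwise. Conclusion (ii) holds whenever $a_\Sigma$ depends on a variance $\Sigma_g[j,j]$ such that group $g$ has a missing outcome at visit $j$.
\end{enumerate}
\end{theorem}

If $I\in\mathcal S$, condition (i) says that $\Omega(\Sigma)a_I\in\col(X)$ for all $\Sigma\in\mathcal S$. This is the classical condition for ordinary least squares to be best linear unbiased \citep{zyskind}. The last sentence of (ii) means that no fixed finite sequence of arithmetic operations, root extractions and MMRM fits can reproduce $\mi$ exactly.

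\begin{proof}
If $a_\Sigma$ is constant, then $T$ is linear and \eqref{eq:identity} follows as in \citep{wolbers}. The rest of the proof has four steps. Put $d=nJ-\rho p$ and $\nu=\min_g(n_g-q_g)$, and fix an integer $k>d/\nu$. By Lemma~\ref{lem:growth}, $T$ is semialgebraic and $|T(y_!,y_?)|\le C(1+|y_?|)^{d/\nu}$, with $C$ depending on $y_!$.

\emph{Step 1: exact agreement forces $T$ to be a polynomial.} Fix $y_!$ and the $V_i$, and write $\bar T(m_?)$ for $\mi$. This is the convolution of $T(y_!,\cdot)$ with a Gaussian density, so it extends to an entire function of complex $m_?$.

Suppose that $\bar T$ agrees with a semialgebraic function on a set of positive measure. On that set, $\sum_{l=0}^rP_l\bar T^l=0$ for some polynomials $P_l$ with $P_r\not\equiv0$. By analyticity the equation holds for all complex arguments, and so $r\geq1$. The entire function $P_r\bar T$ then satisfies a monic equation with polynomial coefficients. It thus has polynomial growth, and is a polynomial by Liouville's theorem. Hence $\bar T$ is both rational and entire, and so it is a polynomial. The growth bound on $T$ shows that its degree is less than $k$.

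Gaussian convolution is a degree-preserving bijection of the polynomials. It is also injective on functions of polynomial growth, because the Fourier transform of a Gaussian has no zeros. Therefore $T(y_!,\cdot)$ equals a polynomial of degree less than $k$ almost everywhere.

In the unstructured case, $T(y_!,\cdot)$ grows at most linearly by Lemma~\ref{lem:growth}, so this polynomial is affine. Conversely, an affine function is unchanged by the convolution. This proves the first claim of (b).

\emph{Step 2: reduction to one derivative.} Suppose that, for some missing entry $Y_i[j]$,
\begin{equation}\label{eq:nonzero}
\partial^kT/\partial Y_i[j]^k\neq0\quad\text{for almost every }y .
\end{equation}
By Fubini's theorem, for almost every $y_!$ the function $T(y_!,\cdot)$ is analytic near some point at which this derivative is nonzero. It is then not almost everywhere a polynomial of degree less than $k$, and Step 1 gives (ii). It remains to see what follows when \eqref{eq:nonzero} fails.

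Lemma~\ref{lem:cont} answers this. It uses the map $\Gamma:\mathcal P\to\mathcal P$ of Lemma~\ref{lem:convex}, which is $\Gamma_g(\Sigma)=n_g\Sigma_g$ for ML. For each $\Sigma\in\mathcal S$, it provides an analytic function $b(S)$ on a neighborhood of $\Gamma(\Sigma)$ in $\mathcal P$. This function is locally homogeneous of degree zero and satisfies $b(\Gamma(\Sigma'))=a_{\Sigma'}$ for $\Sigma'\in\mathcal S$ near $\Sigma$. If \eqref{eq:nonzero} fails for a missing entry in group $g$ at visit $j$, then
\begin{equation}\label{eq:bpoly}
\partial^kb/\partial S_g[j,l]^k=0\qquad(l=1,\dots,J).
\end{equation}

\emph{Step 3: proof of (a).} If \eqref{eq:nonzero} fails for every missing entry, then \eqref{eq:bpoly} holds for all $g$, $j$ and $l$. So $b$ is locally a polynomial in $S$. A polynomial which is locally homogeneous of degree zero is constant. Thus $a_\Sigma$ is locally constant on the connected set $\mathcal S$, and (i) holds.

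\emph{Step 4: proof of the second claim of (b).} Here $b(S)=a_{\Gamma^{-1}(S)}$ on all of $\mathcal P$. Let $\Delta$ be the tuple with $e_je_j^T$ in position $g$ and zeros elsewhere, where $e_j$ is the $j$th unit vector. Suppose that \eqref{eq:nonzero} fails for the missing entry in question. Fix $\Sigma$, and put $S=\Gamma(\Sigma)$ and $\Sigma^t=\Gamma^{-1}(S+t\Delta)$.

By \eqref{eq:bpoly}, $a_{\Sigma^t}$ is a polynomial in $t\ge0$. By Lemma~\ref{lem:convex}, $\Sigma^t$ lies between two fixed positive multiples of $S+t\Delta$. The Gauss--Markov property therefore gives
\[
|a_{\Sigma^t}|^2\le C\,a_{\Sigma^t}^T\Omega(\Sigma^t)a_{\Sigma^t}\le C\,a_\Sigma^T\Omega(\Sigma^t)a_\Sigma=O(t)\qquad(t\to\infty).
\]
So the polynomial is constant and equal to $a_\Sigma$. Along a subsequence, $\Sigma^t/t$ tends to a positive multiple of $\Delta$. Hence $a_\Sigma$ minimizes both $a^T\Omega(\Delta)a$ and $a^T\Omega(\Sigma)a$ subject to $X^Ta=c$. It follows that $a_{\Sigma+t\Delta}=a_\Sigma$ for all $t\geq0$, so the weights do not depend on $\Sigma_g[j,j]$.
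\end{proof}

Neither qualification in (a) can be removed. First, some condition on the pattern is needed. The constrained longitudinal model \citep{liang2000} treats a fully observed baseline value as a visit with the same mean in both arms. Its weights depend on $\Sigma$, yet its ML estimator is the ANCOVA estimator, which is linear in the follow-up outcomes.

Second, exceptional imputation means exist. Let $X_i=x_i(1,1)^T$ and let only whole subjects be missing. Use the same unstructured model with ML for imputation and analysis. The likelihood factorizes, and $\hat\beta$ is the coefficient of $x_i$ in the regression of $Y_i[1]$ on $x_i$ and $Y_i[2]-Y_i[1]$. Conditional means lie on the fitted regression plane, and random imputations add centered noise to that plane. So \eqref{eq:identity} holds at the unshifted means, although the weights depend on $\Sigma$.

\subsection{Resampling-based inference step}

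Multiple imputation can still be matched closely without simulation. Let $\hat\theta_0=\cmi$. Let $\hat\theta_1$ be the \emph{corrected} estimator, obtained from the same imputed means by replacing $R_g(\beta)$ in \eqref{eq:L} with
\begin{equation}\label{eq:corr}
R_g(\beta)+\sum_{i:g_i=g}V_i .
\end{equation}
This adjustment of the cross products is the one familiar from the EM algorithm \citep{beale,dempster}, here applied with the imputation model.

Call the combination of arm, covariance group, missingness pattern, ICE visit and imputation method the \emph{type} of a subject. There are finitely many types. Within a type, $V_i$ is a smooth function of $\phi$, and $m_i$ is affine in the covariates and observed outcomes with coefficients that are smooth in $\phi$. The covariates here include those of both models, the reference design and any $\delta$-shifts. Let $U_i$ collect the first and second powers and cross products of these variables and of the constant $1$, each multiplied by each type indicator. Let $\bar U$ be their sample mean. We assume:
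\begin{itemize}
\item[(L1)] The subjects are independent and identically distributed, with finite fourth moments and $\E(X_i^TX_i)$ nonsingular. In each covariance group, complete cases have positive probability. Among them, the outcomes and a basis for the entries of $X_i$ in that group have a nonsingular second moment matrix.
\item[(L2)] We have $\hat\phi=f(\bar U,1/n)$ whenever $(\bar U,1/n)$ is near $(\E U_i,0)$, where $f$ is continuously differentiable.
\item[(L3)] For $s=0,1$, the criterion
\[
L_s(\beta,\Sigma)=\E\{\log\det\Sigma_{g_i}+(m_i-X_i\beta)^T\Sigma_{g_i}^{-1}(m_i-X_i\beta)+s\tr(\Sigma_{g_i}^{-1}V_i)\}
\]
has a unique minimizer $(\beta^{(s)},\Sigma^{(s)})$ in $\R^p\times\mathcal S$, with nonsingular Hessian.
\end{itemize}
From now on, $m_i$ and $V_i$ are evaluated at the limit $f(\E U_i,0)$, and $\hat m_i$ and $\hat V_i$ at $\hat\phi$. Condition (L2) expresses the usual regularity of an ML or REML fit of the imputation model, whose likelihood depends on the data only through $\bar U$. Neither model needs to be correct. Put $\theta_s=c^T\beta^{(s)}$.

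\begin{theorem}\label{th:jack}
Assume (L1)--(L3).
\begin{enumerate}
\item[(a)] For $s=0,1$, $\sqrt n(\hat\theta_s-\theta_s)\to N(0,\sigma_s^2)$ in distribution for some $\sigma_s^2\ge0$. The jackknife standard error, with both models refitted in every leave-one-out sample, satisfies $n\,\widehat{se}_{jack}^{\,2}\to\sigma_s^2$ in probability.
\item[(b)] $\mi=\hat\theta_1+O_p(1/n)$. In particular, $\mi$ has target $\theta_1$ and asymptotic variance $\sigma_1^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $H$ collect the group-wise sums of squares and cross products of $(1,X_i,Y_i)$, divided by $n$. Then $L/n$ is analytic in $(\beta,\Sigma,H,1/n)$. The estimator $\hat\theta_s$ uses the value $\hat H_s$ obtained by substituting $\hat m_i$ for $Y_i$ and $\hat m_i\hat m_i^T+s\hat V_i$ for $Y_iY_i^T$. By (L2), $\hat H_s$ is a continuously differentiable function of $(\bar U,1/n)$. Denote its limit by $H_s$.

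When $\bar U$ is near $\E U_i$, (L1) shows that the complete cases alone give \eqref{eq:kappa} with a fixed $\kappa$, and $n/\nu$ is bounded. By Lemma~\ref{lem:growth}, the minimizers for $(H,1/n)$ near $(H_s,0)$ lie in a fixed compact set. On this set $L/n$ is uniformly close to $L_s$. By (L3) and the implicit function theorem, the minimizer is unique, and the estimate is an analytic function $h_s(H,1/n)$.

Thus $\hat\theta_s=h(\bar U,1/n)$ for a continuously differentiable $h$. The delta method gives the normal limit with $\sigma_s^2=\dot h^T\mathrm{Cov}(U_i)\dot h$, where $\dot h$ is the gradient in the first argument at $(\E U_i,0)$. For the jackknife we follow \citep{miller}. As $\max_i|U_i|=o_p(\sqrt n)$, the leave-one-out estimates satisfy, uniformly in $i$,
\[
\hat\theta_{(-i)}-h\{\bar U,1/(n-1)\}=-\{\dot h+o_p(1)\}^T(U_i-\bar U)/(n-1).
\]
Centering, squaring and summing proves (a).

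For (b), let $H^*$ be the value of $H$ after a random imputation, and put $D=H^*-\hat H_1$. Then $\E^*D=0$. By independence of the imputations across subjects,
\[
\E^*|D|^2\le Cn^{-2}\sum_i(1+|X_i|^2+|\hat m_i|^2)=O_p(1/n).
\]
The entries of $D$ are polynomials of degree at most two in Gaussian variables. Hence $\E^*|D|^r\le C_r(\E^*|D|^2)^{r/2}$ for all $r\ge2$ \citep[Theorem 5.10]{janson}. On an event of probability tending to one, determined by the observed data, there are fixed $C$ and $r\geq 2$ with
\[
|T(y_!,y_?^*)-\hat\theta_1-\nabla h_1(\hat H_1,1/n)^TD|\le C(|D|^2+|D|^r).
\]
For small $D$ this is Taylor's theorem, and otherwise it follows from Lemma~\ref{lem:growth}. Applying $\E^*$ proves (b).
\end{proof}

\subsection{Alignment of the targeted treatment effects}

If $\sigma_0>0$, jackknife intervals around $\cmi$ are asymptotically valid for $\theta_0$. It remains to decide when $\theta_0=\theta_1$. Define the \emph{population weights}
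\[
\alpha_{\Sigma,i}=\Sigma_{g_i}^{-1}X_i\{\E(X_i^T\Sigma_{g_i}^{-1}X_i)\}^{-1}c ,
\]
and write $\alpha_s$ for their value at $\Sigma^{(s)}$. They belong to the finite-dimensional space $\mathcal F$ of $\R^J$-valued functions of $(X_i,g_i)$ which are linear in the entries of $X_i$ within each group. We give $\mathcal F$ the inner product $\langle\zeta,\zeta'\rangle=\E(\zeta_i^T\zeta_i')$.

\begin{theorem}\label{th:target}
Assume (L1)--(L3).
\begin{enumerate}
\item[(a)] If $\E(m_i\mid X_i,g_i)=X_i\beta$ for some $\beta$, then $\theta_0=\theta_1=c^T\beta$.
\item[(b)] Fix the distribution of $(X_i,g_i)$. We have $\theta_0=\theta_1$ for all outcome distributions, missingness mechanisms and imputation models if and only if $\alpha_\Sigma$ is the same for all $\Sigma\in\mathcal S$. If it is not, then $\theta_1=0\ne\theta_0$ occurs with normal outcomes, data missing completely at random and a correct imputation model.
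\item[(c)] If the conditions of both (a) and (b) hold, then $\cmi-\mi=O_p(1/n)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The normal equations for $\beta^{(s)}$ give $\theta_s=\E(\alpha_{s,i}^Tm_i)$. This proves sufficiency in (b). It also proves (a), by the usual argument for working covariance matrices \citep{liang1986}.

For (c), let $\hat\alpha_s\in\mathcal F$ be the fitted sample version of $\alpha_s$. For every $\beta'$, we have $\hat\theta_s-c^T\beta'=n^{-1}\sum_i\hat\alpha_{s,i}^T(\hat m_i-X_i\beta')$. The proof of Theorem~\ref{th:jack} shows that $\hat\alpha_s-\alpha_s=O_p(n^{-1/2})$. Under (a), if $\beta'=\beta+O_p(n^{-1/2})$, then $n^{-1}\sum_i\zeta_i^T(\hat m_i-X_i\beta')=O_p(n^{-1/2})$ for each $\zeta$ in a basis of $\mathcal F$. Hence
\begin{equation}\label{eq:expand}
\hat\theta_s=c^T\beta'+\frac1n\sum_i\alpha_{s,i}^T(\hat m_i-X_i\beta')+O_p(1/n).
\end{equation}
With $\alpha_0=\alpha_1$ and Theorem~\ref{th:jack}(b), this gives (c).

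For necessity in (b), take normal outcomes with mean $\mu\in\mathcal F$ and covariance $\Lambda\in\mathcal P$. Let $\theta(\mu,\Lambda)$ be the limit of the analysis without missing data. At $\mu=0$ and $\Lambda\in\mathcal S$, the limiting criterion has the unique minimizer $(0,\Lambda)$, with positive definite Hessian. For nearby $(\mu,\Lambda)$, the minimizer therefore remains unique and nondegenerate, and it is analytic in $(\mu,\Lambda)$. Let $B(\Lambda)\in\mathcal F$ be the population weights at the minimizer for $\mu=0$. Then
\[
\theta(\epsilon\mu,\Lambda)=\epsilon\langle B(\Lambda),\mu\rangle+o(\epsilon),\qquad B(\Lambda)=\alpha_\Lambda\quad\text{for }\Lambda\in\mathcal S .
\]
If $\alpha_\Sigma$ is not constant on $\mathcal S$, then by analyticity $B$ is not locally constant. Choose $\Lambda$ at which the derivative of $B$ is nonzero and no $\Lambda_g^{-1}$ has a zero entry.

For a set $K$ of one or two visits, the conditional covariance of these outcomes given the others is $(\Lambda_g^{-1}[K,K])^{-1}$. Padded with zeros, these matrices span the symmetric $J\times J$ matrices. Hence the derivative of $B$ is nonzero in the direction $V$ given by some $g$ and $K$.

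Let the subjects of group $g$ miss exactly the visits in $K$, completely at random and with a small probability $\eta$. Impute from the correct normal model, with mean space $\mathcal F$ and unstructured covariance. The imputed means have conditional covariance $\Lambda-\eta V$ given the covariates. If the outcome mean is $\epsilon\mu$, then
\[
\theta_1=\theta(\epsilon\mu,\Lambda),\qquad \theta_0=\theta(\epsilon\mu,\Lambda-\eta V).
\]
Choosing $\mu=B(\Lambda-\eta V)-B(\Lambda)\neq0$ gives $\theta_0-\theta_1=\epsilon\|\mu\|^2+o(\epsilon)$, which is nonzero for small $\epsilon>0$. Adding $X_i\beta'$ to the mean shifts both limits by $c^T\beta'$, so we can arrange that $\theta_1=0$.
\end{proof}

In this counterexample, the analysis without missing data also has limit zero. Nevertheless, the jackknife test based on $\cmi$ rejects a zero effect with probability tending to one.

\subsection{Efficiency}

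Even when the targets agree, the uncorrected analysis can lose precision. To quantify this, suppose that the data are MAR. Suppose also that the imputation and analysis models are the same correctly specified normal MMRM, with unstructured true covariance $\Sigma$, and that $\hat\phi$ is the ML or REML estimate. Define
\[
\gamma=\max_g\lambda_{\max}\{\Sigma_g^{-1}\E(V_i\mid g_i=g)\}.
\]
Since $V_i\preceq\Sigma_{g_i}$, and $V_i=0$ for complete cases, $\gamma$ is at most the largest group-wise probability of being incomplete.

\begin{theorem}\label{th:eff}
In this setting, under (L1) and (L2),
\[
1\le\frac{\sigma_0^2}{\sigma_1^2}\le1+\frac{\gamma^2}{4(1-\gamma)} .
\]
If the missingness pattern is independent of covariates and outcomes within each covariance group, the upper bound improves to $1+\gamma^2/4$. Both upper bounds are attained for every $\gamma\in(0,1)$.
\end{theorem}

\begin{proof}
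Multiply $X_i$, $Y_i$ and $m_i$ by $\Sigma_{g_i}^{-1/2}$, so that $\Sigma=I$. Put $r_i=m_i-X_i\beta$, which is the conditional mean of $Y_i-X_i\beta$ given the observed data. Then (L3) holds with $\Sigma^{(1)}=I$ and $\Sigma^{(0)}=Q$, where $Q_g=I-\E(V_i\mid g_i=g)$. Note that $(1-\gamma)I\preceq Q\preceq I$.

Let $\psi_i$ be the observed-data score for $\phi$. Its $\beta$-component is $X_i^Tr_i$. For $\zeta\in\mathcal F$, the function $\zeta_i^Tr_i(\phi)$ has mean zero under every $\phi$. Differentiating shows that its expected gradient is $-\E(\zeta_i^Tr_i\,\psi_i)$. Substituting the efficient estimate $\hat\phi$ therefore has the effect described in \citep{pierce}: to first order, it replaces $\zeta_i^Tr_i$ in a sample mean by the residual $(\zeta_i^Tr_i)^\perp$ of its linear projection on $\psi_i$.

Apply \eqref{eq:expand} with $\beta'$ equal to the estimate from the imputation model. This estimate is asymptotically linear in $\psi_i$, and so asymptotically uncorrelated with the residuals. Also $(\alpha_{1,i}^Tr_i)^\perp=0$, because $\alpha_{1,i}^Tr_i$ is a linear combination of the $\beta$-scores. Thus $\sigma_1^2$ is the observed-data ML variance, and
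\begin{equation}\label{eq:loss}
\sigma_0^2-\sigma_1^2=\E[\{(\alpha_{0,i}^Tr_i)^\perp\}^2]\ge0 .
\end{equation}

Put $u=\alpha_0-\alpha_1$. The right side of \eqref{eq:loss} is at most $\E(u_i^Tr_i)^2$, which is at most $\|u\|^2$ by Jensen's inequality. We now use the Kantorovich argument for least squares \citep{watson}. As $\E(X_i^Tu_i)=0$, the function $u$ is orthogonal to $\alpha_1$ and to $Q\alpha_0$. Hence
\[
\|u\|^2=\Big\langle u,\Big(I-\frac{2Q}{2-\gamma}\Big)\alpha_0\Big\rangle\le\frac{\gamma}{2-\gamma}\|u\|\,\|\alpha_0\|,
\qquad \|\alpha_0\|^2=\|\alpha_1\|^2+\|u\|^2 .
\]
It follows that $\|u\|^2\le\gamma^2\|\alpha_1\|^2/\{4(1-\gamma)\}$. Finally, $\|\alpha_1\|^2$ is the ML variance without missing data, and so is at most $\sigma_1^2$. This proves the first bound.

Under the independence assumption, $\E(r_ir_i^T\mid X_i,g_i)=Q_{g_i}$. Moreover, $\zeta_i^Tr_i$ is uncorrelated with the covariance scores, which are even functions of the errors. Reparametrize so that $\E(X_i^TX_i)=I$. Put $F_\pm=\E(X_i^TQ_{g_i}^{\pm1}X_i)$ and $v=F_-^{-1}c$. Then \eqref{eq:loss} gives
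\[
\sigma_1^2=v^TF_-F_+^{-1}F_-v,\qquad \sigma_0^2-\sigma_1^2=v^T(F_--F_+^{-1})v .
\]
The eigenvalues of $Q$ lie in $[1-\gamma,1]$, so $Q+(1-\gamma)Q^{-1}\preceq(2-\gamma)I$. Hence $F_+\preceq F:=(2-\gamma)I-(1-\gamma)F_-$. The matrix $F$ commutes with $F_-$, and
\[
\tfrac14\gamma^2F_-^2-F_-F+I=\{I-(1-\gamma/2)F_-\}^2\succeq0 .
\]
The second bound now follows from
\[
F_--F_+^{-1}\preceq F_--F^{-1}\preceq\tfrac14\gamma^2F_-F^{-1}F_-\preceq\tfrac14\gamma^2F_-F_+^{-1}F_- .
\]

For sharpness, take $G=1$, $J=2$, $\Sigma=I$, $c=1$ and $X_i=x_i(1,\sqrt{1-\gamma})^T$ with $\E x_i^2=1$. Let only the second visit be missing, with overall probability $\gamma$. Then $Q=\mathrm{diag}(1,1-\gamma)$.

If the visit is missing completely at random, then $\sigma_1^2=1/\{1+(1-\gamma)^2\}$. In this case \eqref{eq:loss} equals $\{2-(2-\gamma)^2\sigma_1^2\}/4=\gamma^2\sigma_1^2/4$, which attains the second bound.

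Next let $x_i=0$ with probability $\gamma$, and let exactly these subjects miss the visit. Then $\sigma_1^2=\|\alpha_1\|^2=1/(2-\gamma)$ and $\sigma_0^2=\|\alpha_0\|^2=(2-\gamma)/\{4(1-\gamma)\}$. Their ratio attains the first bound.
\end{proof}

\section{Application}

We apply the results to two kinds of analysis model. The treatment indicator $A_i$ is randomized, with $P(A_i=1)=\omega$.

\emph{Visit-specific treatment effects.} Let the mean at visit $j$ be $\mu_j+\tau_jA_i$ plus arbitrary linear terms in baseline covariates. Let the covariance be common or arm-specific, and let $\tau_J$ be the effect of interest. The function
\[
\alpha_i=e_J\,\frac{A_i-\omega}{\omega(1-\omega)}
\]
satisfies $\E(X_i^T\alpha_i)=c$ by randomization. For every $\Sigma$, the function $\Sigma_{g_i}\alpha_i$ depends only on $A_i$, and so lies in the mean model. These two properties characterize $\alpha_\Sigma$, which is therefore free of $\Sigma$. For every covariance structure and every imputation model satisfying (L1)--(L3), we obtain
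\[
\theta_0=\theta_1=\E(m_i[J]\mid A_i=1)-\E(m_i[J]\mid A_i=0).
\]
The conjecture of \citep{wolbers} is thus true for these models, in the sense of consistency and jackknife inference.

Exact agreement is more delicate. Take a common covariance matrix, $J\geq2$, and one baseline covariate with the same coefficient at all visits. For given $\Sigma$, the estimate is
\[
\hat\tau_J=\bar d_J-\bar d_0\,\frac{\mathbf 1^T\Sigma^{-1}\hat b}{\mathbf 1^T\Sigma^{-1}\mathbf 1}.
\]
Here $\bar d_J$ and $\bar d_0$ are the differences between the arm means at visit $J$ and at baseline, and $\hat b$ is the vector of visit-wise ANCOVA slopes. Under compound symmetry with equal variances, the weights are free of $\Sigma$ and \eqref{eq:identity} holds. With an unstructured covariance and $\bar d_0\neq0$, they depend on every variance. A single missing outcome then gives conclusion (ii) of Theorem~\ref{th:exact}.

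\emph{A treatment effect shared across visits.} Let $J=2$ and $\omega=1/2$. Fit the mean $\mu_j+\theta A_i$ with a common unstructured covariance. Let $\tau$ be the vector of visit-wise effects in the completed data, and let $\Lambda$ be their pooled within-arm covariance. Profiling the limiting criterion leaves the logarithm of
\[
\det\{\Lambda+(\tau-\theta\mathbf 1)(\tau-\theta\mathbf 1)^T/4\},
\]
which is minimized at $\theta=\mathbf 1^T\Lambda^{-1}\tau/\mathbf 1^T\Lambda^{-1}\mathbf 1$.

Suppose that on-treatment outcomes are independent normal with unit variance, and that the effect is $1$ at both visits. Half of each arm drops out after the first visit, completely at random, and J2R is used. Then $\tau=(1,1/2)^T$. Conditional mean imputation gives $\Lambda=\mathrm{diag}(1,5/8)$, whereas random imputation gives $\Lambda=\mathrm{diag}(1,9/8)$. Hence
\[
\theta_0=9/13\approx0.69,\qquad\theta_1=13/17\approx0.76 .
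\]
The discrepancy persists at large sample sizes, and the correction \eqref{eq:corr} removes it.

\section{Discussion}

The conjecture of \citep{wolbers} has different answers for different meanings of validity. As an exact identity, it is false for a general MMRM. When all visits are affected by missing data, it extends precisely to the models whose estimator has fixed weights. As a statement about consistency and jackknife inference, it is true if the analysis mean model is correct for the completed data, or if the population weights are free of the covariance. Without these conditions it can fail, even under a correct imputation model.

Several ingredients are familiar. The correction \eqref{eq:corr} comes from the EM algorithm. Theorem~\ref{th:jack} uses standard methods, and its part (b) gives an error rate for a first-order equivalence of the kind found in \citep{wangrobins,robinswang}. The role of randomization in our first application parallels that in \citep{wangdu}. The parametrization of the likelihood equations in the Appendix adapts the likelihood correspondence of algebraic statistics \citep{huh}. To our knowledge, the converse in Theorem~\ref{th:exact}, the characterization in Theorem~\ref{th:target}(b) and the sharp bounds in Theorem~\ref{th:eff} are new.

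The results have some limitations. If some visits are fully observed, Theorem~\ref{th:exact} treats only unstructured covariance matrices. Its necessary and sufficient condition then concerns the estimator, and the condition on the weights is only shown to be necessary. Theorem~\ref{th:eff} assumes MAR and does not bound the variance ratio for reference-based imputation. We have not treated variance components restricted by a boundary, Bayesian parameter draws or non-continuous outcomes. The results on the jackknife are asymptotic, and we report no simulations.

In summary, conditional mean imputation can be combined with the usual MMRM with visit-specific treatment effects in a randomized trial. In the setting of Theorem~\ref{th:eff}, the variance exceeds that of multiple imputation by less than $3.3\%$ if at most $30\%$ of each group is incomplete. When the analysis shares treatment parameters across visits, we recommend the correction \eqref{eq:corr}. It keeps the procedure deterministic and targets the same effect as multiple imputation.

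\appendix
\section{Appendix: Additional details on the MMRM likelihood}

We use the following facts from \citep{bcr}. Sets defined by quantifying over semialgebraic conditions are semialgebraic. A semialgebraic set of positive measure has an interior point. A semialgebraic function, i.e.\ one with a semialgebraic graph, satisfies a nonzero polynomial equation. On an open domain, it is analytic outside a closed semialgebraic null set, and its derivatives are semialgebraic.

Let $\mathcal Z\subset\R^{nJ}$ consist of the arrays whose visit-wise columns in group $g$ lie in $\mathcal U_g$, for every $g$. It contains $\col(X)$ and is invariant under every $\Omega$. Let $z$ be the orthogonal projection of $y$ on $\mathcal Z$. Let $Y_g^\perp$ be the $n_g\times J$ matrix of the residuals $y-z$ in group $g$, and put $S_g=Y_g^{\perp T}Y_g^\perp$. Then
\[
R_g(\beta)=S_g+\sum_{i:g_i=g}(z_i-X_i\beta)(z_i-X_i\beta)^T ,
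\]
so $L$ depends on the data only through $(S,z)$. Recall that $d=nJ-\rho p$ and $\nu=\min_g(n_g-q_g)\geq1$.

\subsection{Existence and growth of the estimator}

\begin{lemma}\label{lem:convex}
As a function of $W=\Sigma^{-1}\in\mathcal P$, $\ell$ has a positive definite Hessian. Its gradient $-\Gamma(\Sigma)$ satisfies
\[
(n_g-q_g)\Sigma_g\preceq\Gamma_g(\Sigma)\preceq n_g\Sigma_g .
\]
Moreover, $\ell(t\Sigma)=\ell(\Sigma)+d\log t$, and for $\Sigma\succeq\Sigma'$,
\begin{equation}\label{eq:mono}
\ell(\Sigma)-\ell(\Sigma')\ge\nu\log\max_g\lambda_{\max}(\Sigma_g'^{-1}\Sigma_g).
\end{equation}
\end{lemma}

\begin{proof}
Multiplying $X_i$ by $\Sigma_{g_i}^{-1/2}$ does not change $\mathcal U_g$, so we may compute derivatives at $\Sigma=I$. Let $\Pi\preceq\Pi_{\mathcal Z}$ be the orthogonal projections on $\col(X)$ and $\mathcal Z$. For a tuple $H$ of symmetric matrices, put $\tilde H=\Omega(H)$. The first two derivatives of $\ell$ with respect to $W$ in direction $H$ are
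\[
-\tr\tilde H+\rho\tr(\Pi\tilde H)\qquad\text{and}\qquad\tr\tilde H^2-\rho\tr(\Pi\tilde H\Pi\tilde H).
\]
For $H\succeq0$, we have $0\le\tr(\Pi\tilde H)\le\tr(\Pi_{\mathcal Z}\tilde H)=\sum_gq_g\tr H_g$. This gives the bounds on $\Gamma$. For general $H$, we have $\tr(\Pi\tilde H\Pi\tilde H)\le\tr(\Pi\tilde H^2)\le\sum_gq_g\tr H_g^2$, so the Hessian is positive definite. The lower bound on $\Gamma$ shows that $\ell(\Sigma)-\sum_g(n_g-q_g)\log\det\Sigma_g$ is nondecreasing in $\Sigma$, which gives \eqref{eq:mono}. The scaling rule follows from the definition of $\ell$.
\end{proof}

\begin{lemma}\label{lem:growth}
Suppose that, for some $\kappa>0$ and all $\beta$ and $g$,
\begin{equation}\label{eq:kappa}
R_g(\beta)\succeq n\kappa I,\qquad\sum_g\tr R_g(\beta)\ge n\kappa|\beta|^2 .
\end{equation}
Then the minimizers of $L$ form a nonempty compact set. With $t=1+n^{-1}\sum_g\tr R_g(0)$, they satisfy
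\[
\hat\Sigma_g\succeq(\kappa/J)I,\qquad|\hat\beta|^2+\sum_g\tr\hat\Sigma_g\le Ct^{d/\nu},
\]
where $C$ depends only on $\kappa$, $\mathcal S$ and an upper bound for $n/\nu$. The selected minimizer is a semialgebraic function of $(S,z)\in\mathcal P\times\mathcal Z$.

Under (D), condition \eqref{eq:kappa} holds with $\kappa$ depending on $y_!$ but not on $y_?$. If also $\mathcal S=\mathcal P$, then $|\hat\beta|\le C'|y|$ with $C'$ independent of $y_?$.
\end{lemma}

\begin{proof}
By optimizing over scalar multiples of $\Sigma$, we may restrict attention to the closed set on which $\sum_g\tr\{\Sigma_g^{-1}R_g(\beta)\}=d$. On this set,
\[
\Sigma_g\succeq R_g(\beta)/d\succeq(\kappa/J)I,\qquad\kappa|\beta|^2\le J\sum_g\tr\Sigma_g .
\]
Let $\lambda$ be the largest eigenvalue of the $\Sigma_g$. Since $\ell(I)=0$, Lemma~\ref{lem:convex} gives $L\ge d\log(\kappa/J)+\nu\log(J\lambda/\kappa)$. Now fix $\Sigma^\circ\in\mathcal S$ with $I\preceq\Sigma^\circ\preceq C_0I$. Then $L(0,t\Sigma^\circ)\le d\log(C_0t)+n$. Comparing the two bounds proves compactness, existence and the stated inequality.

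Condition \eqref{eq:kappa} holds for some $\kappa$ whenever $S\in\mathcal P$. On the restricted set, minimizing $L$ amounts to minimizing the rational function $\exp\ell(\Sigma)$. So the lexicographically selected minimizer is semialgebraic.

Let $Y_g$ be the $n_g\times J$ outcome matrix of group $g$. For $v\in\R^J$, we have $v^TR_g(\beta)v=|Y_gv-u|^2$ with $u=(v^TX_i\beta)_{i:g_i=g}\in\mathcal U_g$. Keeping only the complete cases and using their linear independence gives
\[
|Y_gv-u|^2\ge\kappa_0(|v|^2+|u|^2),
\]
where $\kappa_0>0$ does not depend on $y_?$. This implies \eqref{eq:kappa}. It also gives $|Y_gv|\le(1+\kappa_0^{-1/2})|Y_gv-u|$, so that $R_g(\beta)\succeq\kappa_1R_g(0)$ for some $\kappa_1>0$ and all $\beta$.

Hence $\hat\Sigma\succeq\Sigma'$, where $\Sigma_g'=\kappa_1R_g(0)/d$. If $\mathcal S=\mathcal P$, then $\Sigma'$ is admissible, and
\[
\ell(\hat\Sigma)\le L(0,\Sigma')=\ell(\Sigma')+GJd/\kappa_1 .
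\]
By \eqref{eq:mono}, $\hat\Sigma$ is at most a constant multiple of $\Sigma'$. Therefore $|\hat\beta|^2\le(J/\kappa)\sum_g\tr\hat\Sigma_g\le C'^2|y|^2$.
\end{proof}

Take $z=0$ and $\mathcal S=\mathcal P$. The two lemmas show that, for every $S\in\mathcal P$, the function $\ell(\Sigma)+\sum_g\tr(\Sigma_g^{-1}S_g)$ has exactly one critical point, and that it is nondegenerate. Thus $\Gamma$ is an analytic bijection of $\mathcal P$ with analytic inverse.

\subsection{Continuation along the likelihood equations}

\begin{lemma}\label{lem:cont}
Assume (D). For each $\Sigma\in\mathcal S$, there is an analytic function $b$ on a neighborhood of $\Gamma(\Sigma)$ in $\mathcal P$ with the following properties.
\begin{enumerate}
\item[(a)] We have $b(tS)=b(S)$ for $t$ near $1$, and $b(\Gamma(\Sigma'))=a_{\Sigma'}$ for $\Sigma'\in\mathcal S$ near $\Sigma$.
\item[(b)] If $Y_i[j]$ is missing and \eqref{eq:nonzero} fails, then \eqref{eq:bpoly} holds with $g=g_i$.
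\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The critical points form a connected manifold.} Let $\mathcal C$ be the set of $(\beta,\Sigma,S,z)$ such that $(\beta,\Sigma)$ is a critical point of $L$ on $\R^p\times\mathcal S$. Here $z\in\mathcal Z$, and $S$ is any tuple of symmetric matrices.

The equation for $\beta$ says that $z=X\beta+\Omega\zeta$ with $\zeta\in\mathcal Z\cap\col(X)^\perp$. Given $(\beta,\Sigma,\zeta)$, the equations for $\Sigma$ prescribe the value of $\sum_g\tr(\Sigma_g^{-1}H_g\Sigma_g^{-1}S_g)$ for each tangent vector $H$ of $\mathcal S$ at $\Sigma$. These are $\dim\mathcal S$ independent linear equations in $S$. So $\mathcal C$ is an analytic bundle of affine spaces over $\R^p\times\mathcal S\times(\mathcal Z\cap\col(X)^\perp)$. It is therefore a connected analytic manifold, of the same dimension as the space of pairs $(S,z)$.

Let $\pi$ be the projection of $\mathcal C$ to $(S,z)$. Call a point \emph{regular} if $D\pi$ is invertible there. Near a regular point, $c^T\beta$ is an analytic function $\Theta(S,z)$.

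\emph{Construction of $b$.} By Lemma~\ref{lem:convex}, $(0,\Sigma,\Gamma(\Sigma),0)$ lies in $\mathcal C$, and the Hessian of $L$ there is positive definite. The point is regular by the implicit function theorem. Let $\Sigma(S,z)$ be the local solution. Then $\Theta(S,z)=a_{\Sigma(S,z)}^Tz$, and the weights lie in $\mathcal Z$. We define
\[
b(S)=\nabla_z\Theta(S,0)=a_{\Sigma(S,0)} .
\]
Local uniqueness gives $\Sigma(tS,0)=t\Sigma(S,0)$ and $\Sigma(\Gamma(\Sigma'),0)=\Sigma'$. This proves (a).

\emph{Continuation.} Let $\mathcal D$ be a differential operator of order $k$ in $(S,z)$ with constant coefficients. We claim that if $\mathcal D\Theta=0$ near one regular point, then $\mathcal D\Theta=0$ at all regular points.

As $\mathcal C$ is connected and has regular points, these are dense. In a connected analytic chart, Cramer's rule shows that each partial derivative in $(S,z)$ is an analytic vector field divided by $\det D\pi$. Hence $(\det D\pi)^{2k}\mathcal D\Theta$ extends analytically to the whole chart. The identity theorem, applied along a chain of overlapping charts, proves the claim.

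Outside a closed null set, the selected global minimizer is analytic in $(S,z)$ and defines a right inverse of $\pi$. It therefore passes through regular points, and there $T(y)=\Theta(S,z)$.

\emph{Changing a missing outcome.} Let $g=g_i$, and let $\xi$ be the projection on $\mathcal U_g^\perp$ of the unit vector of subject $i$. That unit vector vanishes on the complete cases, so (D) gives $\xi\neq0$. Put $w=Y_g^{\perp T}\xi$. Adding $t$ to $Y_i[j]$ changes $z$ to $z+tz_0$, for a fixed $z_0$, and changes $S_g$ to
\[
S_g+t(e_jw^T+we_j^T)+t^2|\xi|^2e_je_j^T .
\]
For fixed $(S,z)$, the derivative $\partial^kT/\partial Y_i[j]^k$ is thus a polynomial in $w$. Its homogeneous part of degree $k$ is the $k$th derivative of $\Theta$ with respect to $S_g$ in the direction $e_jw^T+we_j^T$.

The variables $S$, $z$ and $w$ can be varied independently. To see this, write $Y_g^\perp=\xi w^T/|\xi|^2+Y'$. The columns of $Y'$ range freely over a space of dimension $n_g-q_g-1\ge J$, and $S_g=ww^T/|\xi|^2+Y'^TY'$. The map $Y'\mapsto Y'^TY'$ is a submersion wherever $Y'$ has rank $J$. The same applies to the residual matrices of the other groups. So $y\mapsto(S,z,w)$ is a submersion outside a closed null set.

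Now suppose that \eqref{eq:nonzero} fails. The derivative is semialgebraic and vanishes on a set of positive measure, so it vanishes on an open set of $y$. It therefore vanishes on an open set of $(S,z,w)$, and its part of degree $k$ vanishes identically in $w$. Taking $w=e_l$ gives $\partial^k\Theta/\partial S_g[j,l]^k=0$ near some regular point. By continuation, this holds at all regular points. Differentiating with respect to $z$ at $z=0$ gives \eqref{eq:bpoly}.
\end{proof}

\end{document}
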